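# Optimal spread in Dirac hypergraphs from one switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly, Müyesser and Pokrovskiy proved that hypergraphs above the relevant minimum-degree threshold admit $O(1/n)$-vertex-spread distributions on embeddings of Hamilton $\ell$-cycles and of $F$-factors. We prove both theorems by one double count, whose only outside ingredient is the bounded differences inequality. The proof also gives a stronger conclusion: the *uniform* distribution on embeddings is $O(1/n)$-vertex-spread.

## 1. Introduction

### Definitions and result

Fix $1\le d<k$. For an $n$-vertex $k$-uniform hypergraph ($k$-graph) $H$, let $\delta_d(H)$ be the minimum number of edges containing a $d$-set of vertices, and put
$$\bar\delta(H)=\delta_d(H)\Big/\binom{n-d}{k-d}.$$
An *embedding* $G\hookrightarrow H$ is an injection $V(G)\to V(H)$ that maps edges to edges. A random embedding $\varphi$ is *$p$-vertex-spread* if
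$$\Pr[\varphi(x_i)=y_i\text{ for all }i\in[s]]\le p^s$$
for all $s$, all distinct $x_1,\dots,x_s\in V(G)$ and all distinct $y_1,\dots,y_s\in V(H)$.

Let $1\le \ell<k$. For $n$ divisible by $k-\ell$, the *$\ell$-cycle* $C_{n,k,\ell}$ has vertex set $\mathbb Z_n$ and edges $\{a+1,\dots,a+k\}$, where $a$ runs over the multiples of $k-\ell$. For $M\equiv\ell\pmod{k-\ell}$, the *$\ell$-path* on $[M]$ consists of the integer intervals of this form contained in $[M]$. Its *ends* are its first $\ell$ and its last $\ell$ vertices.

We use two thresholds from [KMP]. Each is the least $\delta$ such that, for every $\beta>0$ and all large admissible $M$, every $M$-vertex $k$-graph with $\bar\delta\ge\delta+\beta$ has the stated property.

* For $\delta^{\rm CON}_{k,\ell,d}$, the property is to contain a spanning $\ell$-path with any two prescribed disjoint ends. Here $M\equiv \ell\pmod{k-\ell}$.
* For $\delta_{F,d}$, where $F$ is a $k$-graph, the property is to contain vertex-disjoint copies of $F$ covering all vertices. Here $|V(F)|$ divides $M$.

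We prescribe ends as ordered tuples, whereas the definition in [KMP] is worded with sets. Section 5 shows that the two readings give the same threshold.

**Theorem 1.** *Let $1\le d<k$ and $\alpha>0$, and consider either of the following settings.*

* **(A)** *$1\le\ell<k$, $\;q=k-\ell$, $\;\delta=\delta^{\rm CON}_{k,\ell,d}$, and $G=C_{n,k,\ell}$.*
* **(B)** *$F$ is a $k$-graph on $q$ vertices, $\delta=\delta_{F,d}$, and $G$ consists of $n/q$ disjoint copies of $F$.*

*There is a constant $C$ such that the following holds for all large $n$ divisible by $q$. If $H$ is an $n$-vertex $k$-graph with $\bar\delta(H)\ge\delta+\alpha$, then $G$ embeds in $H$, and a uniformly random embedding $G\hookrightarrow H$ is $(C/n)$-vertex-spread.*

By maximising over finitely many cases, we may take $C=C(\alpha,k)$ in (A) and $C=C(\alpha,k,q)$ in (B).

### Previous work

Vertex-spread was introduced by Pham, Sah, Sawhney and Simkin [PSSS]. They, and independently Kang, Kelly, Kühn, Osthus and Pfenninger [KKKOP], constructed optimally spread perfect matchings in Dirac hypergraphs, using tools such as iterative absorption and regularity.

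The main theorem of Kelly, Müyesser and Pokrovskiy [KMP] states that *some* $(C/n)$-vertex-spread distribution exists in setting (A). They also prove this in setting (B), and deduce counting and robustness results. Their proof takes a random partition into clusters of constant size and controls it by concentration for random permutations. It then redistributes the vertices of bad clusters along a spread bipartite matching. For cycles, it orders the clusters along a vertex-spread Hamilton cycle of an auxiliary graph, obtained from [PSSS], and joins them by connecting paths.

Joos, Lang and Sanhueza-Matamala [JLS] independently obtained the robustness results, for a wider class of hosts, by a reduction to spread perfect matchings of higher uniformity. Bastide, Legrand-Duchesne and Müyesser [BLM] adapted clustering and redistribution to trees.

These proofs build a special distribution, and [KMP] remark that it is unclear how to compute the spread of the uniform one. For uniformly random perfect matchings under a codegree condition, Glock, Gould, Joos, Kühn and Osthus [GGJKO, Lemma 4.1] determined the order of magnitude of the probability of containing a given edge.

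### What is new

Our proof uses no random partition, redistribution, auxiliary graph or connecting step, and it quotes no earlier spread theorem. It treats cycles and factors together. To my knowledge, the conclusion for the uniform distribution is also new. We make no attempt to optimise $C$.

Two ideas are borrowed. The first is that small random sets inherit minimum degree, which also underlies [KMP, JLS, BLM]. The second is to regroup several blocks crosswise, so that each new block takes one vertex from each of several old ones. This goes back to Daykin and Häggkvist [DH], and related switchings were used for rainbow problems in [CKPY, KaMP].

The new step is to apply such a switching to *all bijections* $V(G)\to V(H)$, whether or not they are embeddings. One inequality (Lemma 3) then says two things. Requiring a further piece of $G$ to be embedded costs only a constant factor, and releasing a vertex from its prescribed image gains a factor of order $n$. The theorem follows by iteration.

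## 2. Small samples inherit the minimum degree

We use the bounded differences inequality [McD]. If $Z$ is a function of $m$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then for $\lambda>0$,
$$\Pr[Z\le \mathbb EZ-\lambda]\le\exp\big(-2\lambda^2/(mc^2)\big).$$

Let $H$ be an $n$-vertex $k$-graph with $\bar\delta(H)\ge\delta+\alpha$. Given $M$, call $U\subseteq V(H)$ *bad* if $|U|=M$ and $\bar\delta(H[U])<\delta+\alpha/2$.

**Lemma 2.** *Let $M$ be large in terms of $\alpha$, $k$ and an integer $b$, and let $n\ge M$. Let $v_1,\dots,v_M$ be independent random vertices of $H$. Suppose that, apart from at most $b$ exceptional indices $i$,*
$$\Pr[v_i=v]\ge\frac{1-b/M}{n}\qquad\text{for every }v\in V(H).$$
*Then $\{v_1,\dots,v_M\}$ is bad with probability at most $M^{-2}$.*

*Proof.* Put $h=k-d$. Fix a $d$-set $D\subseteq[M]$ and condition on any distinct values of the $v_i$ with $i\in D$. Let $Z_D$ be the proportion of $h$-sets $J\subseteq[M]\setminus D$ for which $\{v_i:i\in D\cup J\}$ is an edge of $H$.

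The proportion of sets $J$ containing an exceptional index is at most $bh/(M-d)$. Every other $J$ gives an edge with probability at least
$$h!\,(\delta+\alpha)\binom{n-d}{h}\Big(\frac{1-b/M}{n}\Big)^h\ge\delta+\alpha-O_{k,b}(1/M).$$
Hence $\mathbb EZ_D\ge\delta+3\alpha/4$. Changing one of the remaining $M-d$ variables changes $Z_D$ by at most $h/(M-d)$, so
$$\Pr[Z_D<\delta+\alpha/2]\le\exp\Big(-\frac{\alpha^2(M-d)}{8h^2}\Big)\le M^{-d-2}.$$
If $\{v_1,\dots,v_M\}$ is bad, then the $v_i$ are distinct and $Z_D<\delta+\alpha/2$ for some $D$. A union bound over the at most $M^d$ sets $D$ finishes the proof. ∎

## 3. The switching

### Set-up

In both settings we take $V(G)=\mathbb Z_n$ and call its elements *positions*. In (B), set $\ell=0$ and place the copies of $F$ on the intervals $\{a+1,\dots,a+q\}$ with $q\mid a$.

Fix a constant $M\equiv\ell\pmod q$ so large that

* Lemma 2 holds with $b=q+2\ell$;
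* the property defining $\delta$ holds for $M$-vertex $k$-graphs with $\beta=\alpha/2$;
* $L:=M-2\ell$ exceeds $\max\{q,k,4\}$.

Assume $n\ge16M^4$, and put
$$\varepsilon=\frac1{16M^2},\qquad K=2\,(L!)^{L+1}(2M)^L .$$

A *segment* is one of the $n/q$ intervals $P=\{a+1,\dots,a+M\}\subseteq\mathbb Z_n$ with $q\mid a$. Its *interior* $P^\circ$ is obtained by deleting its first $\ell$ and last $\ell$ positions, so $|P^\circ|=L$. We need three facts.

**(S1)** *Every edge of $G$ lies in some segment. An edge that meets $P^\circ$ lies in $P$.*

In (A), $G[P]$ is an $\ell$-path, and the other edges of the cycle meet it only within its ends. In (B), $G[P]$ is a union of whole copies of $F$.

**(S2)** *If $\varphi:\mathbb Z_n\to V(H)$ is a bijection and $\varphi(P)$ is not bad, then the values of $\varphi$ on $P^\circ$ can be permuted so that every edge of $G[P]$ is mapped to an edge of $H$.*

This is the property defining $\delta$, applied to $H[\varphi(P)]$.

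**(S3)** *For a fixed position $x$ and a uniformly random segment $P$,*
$$\Pr[x\in P]\le\frac{2M}n\qquad\text{and}\qquad\Pr[x\in P^\circ]\ge\frac{L-q}n .$$

Indeed, $x$ lies in at most $\lceil M/q\rceil$ segments and in at least $\lfloor L/q\rfloor$ interiors.

### The key inequality

Fix a bijection $f:\mathbb Z_n\to V(H)$. For $A\subseteq E(G)$ and $X\subseteq\mathbb Z_n$, let $\Omega(A,X)$ be the set of bijections $\mathbb Z_n\to V(H)$ that map every edge in $A$ to an edge of $H$ and agree with $f$ on $X$.

**Lemma 3.** *Let $A\subseteq E(G)$ and $|X|\le\varepsilon n$. Let $P$ be a segment and put $t=|X\cap P^\circ|$. Then*
$$|\Omega(A,X)|\le \frac K{n^{t}}\,\big|\Omega\big(A\cup E(G[P]),\;X\setminus P^\circ\big)\big|.$$

*Proof.* Write $\Omega$ and $\Omega'$ for the sets on the left and on the right. We shall choose $L$ further segments and let every two of the $L+1$ segments exchange one vertex.

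Put $P_0=P$. A *plan* consists of a sequence of segments $P_1,\dots,P_L$ together with, for each $i\in\{0,\dots,L\}$, a labelling of the $L$ positions of $P_i^\circ$ as
$$p_{ij},\qquad j\in\{0,\dots,L\}\setminus\{i\}.$$
The segments are allowed to overlap or coincide. Thus, in a uniformly random plan, the $L+1$ labelled segments are independent. Let $R$ be the number of plans.

Given $\varphi\in\Omega$ and a plan, put
$$U_i=\varphi(P_i\setminus P_i^\circ)\cup\{\varphi(p_{ji}):j\ne i\}\qquad(0\le i\le L).$$
The plan *suits* $\varphi$ if

1. $P_0,\dots,P_L$ are pairwise disjoint, and $P_1,\dots,P_L$ avoid $X$;
2. none of $U_0,\dots,U_L$ is bad.

We count in two ways the pairs consisting of some $\varphi\in\Omega$ and a plan that suits it.

**Each $\varphi\in\Omega$ is suited by at least $R/2$ plans.** Choose a plan uniformly at random. Condition 1 asks each $P_i$ with $i\geq1$ to avoid $X\cup P_0\cup\dots\cup P_{i-1}$. By (S3), it fails with probability at most
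$$L(\varepsilon n+LM)\frac{2M}{n}\le 2M^2\varepsilon+\frac{2M^4}{n}\le\frac14.$$

For condition 2, fix $i$ and condition on $P_i$ only. The $2\ell$ vertices of $\varphi(P_i\setminus P_i^\circ)$ are now constant, and the $L$ vertices $\varphi(p_{ji})$ with $j\ne i$ are independent. For $j\notin\{0,i\}$ and any $v\in V(H)$, (S3) gives
$$\Pr[\varphi(p_{ji})=v]=\frac{\Pr[\varphi^{-1}(v)\in P_j^\circ]}{L}\ge\frac{1-q/L}{n}\ge\frac{1-b/M}{n}.$$
So Lemma 2 applies, with at most $2\ell+1\le b$ exceptional indices, and $U_i$ is bad with probability at most $M^{-2}$. Hence condition 2 fails with probability at most $(L+1)/M^2\le1/4$.

**Each pair produces some $\psi\in\Omega'$.** Suppose the plan suits $\varphi$. Swap the values of $\varphi$ at $p_{ij}$ and $p_{ji}$ for all $i<j$. By condition 1 these swaps are disjoint, and the new bijection maps each $P_i$ onto $U_i$. By condition 2 and (S2), we can now permute the values within each $P_i^\circ$ so that all edges of every $G[P_i]$ are mapped to edges of $H$. Fix one way of doing this, and call the result $\psi$.

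Outside the interiors $P_i^\circ$ we have $\psi=\varphi$. In particular, $\psi$ agrees with $f$ on $X\setminus P^\circ$. By (S1), an edge in $A$ either lies in some $P_i$ or misses all the interiors, and in both cases $\psi$ maps it to an edge of $H$. Hence $\psi\in\Omega'$.

**Each $\psi\in\Omega'$ is produced by at most $(L!)^{L+1}(2M/n)^tR$ pairs.** Suppose a pair produces $\psi$. If $p_{0j}\in X$, then $f(p_{0j})=\varphi(p_{0j})\in U_j=\psi(P_j)$. So the plan satisfies
$$\psi^{-1}\big(f(p_{0j})\big)\in P_j\quad\text{for each of the $t$ indices $j$ with }p_{0j}\in X. \tag{$*$}$$
This condition does not involve $\varphi$. Once the labelling of $P_0^\circ$ is fixed, it asks $t$ of the segments $P_1,\dots,P_L$ each to contain a specified position. By independence and (S3), at most $(2M/n)^tR$ plans satisfy $(*)$.

Given $\psi$ and the plan, we recover $\varphi$ by undoing the permutations within the $L+1$ interiors and then undoing the swaps. So there are at most $(L!)^{L+1}$ possibilities for $\varphi$.

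Comparing the two counts gives
$$\frac R2\,|\Omega|\le(L!)^{L+1}\Big(\frac{2M}n\Big)^tR\,|\Omega'|.$$
Since $t\le L$, the lemma follows. ∎

## 4. Proof of Theorem 1

Write $N(X)=|\Omega(E(G),X)|$. Then $N:=N(\emptyset)$ is the number of embeddings $G\hookrightarrow H$.

Start from $\Omega(\emptyset,\emptyset)$, the set of all $n!$ bijections, and apply Lemma 3 with $X=\emptyset$ to each of the $n/q$ segments in turn. By (S1) we end with $A=E(G)$, so
$$n!\le K^{n}N. \tag{1}$$
In particular, $N>0$.

Put $C=3K^{1/\varepsilon}$. Every prescription $x_i\mapsto y_i$ of distinct images extends to a bijection, and $f$ was arbitrary. So it suffices to show that $N(X)\le(C/n)^sN$ for every set $X$ of $s$ positions.

**Case $s\le\varepsilon n$.** If $X\neq\emptyset$, then by (S3) there is a segment $P$ with $t=|X\cap P^\circ|\ge1$. Lemma 3 with $A=E(G)$ gives
$$N(X)\le(K/n)^t\,N(X\setminus P^\circ).$$
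By induction on $s$, we obtain $N(X)\le(K/n)^sN$.

**Case $s>\varepsilon n$.** Trivially $N(X)\le(n-s)!$. Also $n!/(n-s)!\ge(n!)^{s/n}\ge(n/3)^s$, because the left side is the product of the $s$ largest factors of $n!$. By (1),
$$\frac{N(X)}N\le K^n\,\frac{(n-s)!}{n!}\le K^{s/\varepsilon}\Big(\frac3n\Big)^s=\Big(\frac Cn\Big)^s .$$
This proves the theorem. ∎

## 5. Ordered and unordered ends

This section only reconciles the two readings of the definition of $\delta^{\rm CON}_{k,\ell,d}$. Let $\delta$ be the threshold when the ends are prescribed as sets. The ordered threshold is clearly at least $\delta$. We show that it is at most $\delta$.

Let $\beta>0$, let $M\equiv\ell\pmod{k-\ell}$ be large, and let $Q$ be an $M$-vertex $k$-graph with $\bar\delta(Q)\ge\delta+\beta$. Let $S$ and $T$ be disjoint ordered $\ell$-tuples of vertices. For $B\subseteq V(Q)$, form $B^*$ by replacing $B\cap S$ with the last $|B\cap S|$ entries of $S$, and $B\cap T$ with the first $|B\cap T|$ entries of $T$. Let $Q'$ be the $k$-graph on $V(Q)$ whose edges are the $k$-sets $e$ with $e^*\in E(Q)$.

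If $D$ is a $d$-set and $J$ avoids $S\cup T$, then $(D\cup J)^*=D^*\cup J$. Hence
$$\deg_{Q'}(D)\ge\deg_Q(D^*)-2\ell M^{k-d-1},$$
and so $\bar\delta(Q')\ge\delta+\beta/2$. Therefore $Q'$ has a spanning $\ell$-path that starts with the vertices of $S$ and finishes with those of $T$, each in some order.

Put both ends into their prescribed orders. Each edge $e$ of the path meets the first $\ell$ positions in a final interval and the last $\ell$ positions in an initial interval, either of which may be empty. So the reordering turns $e$ into $e^*$, which is an edge of $Q$. This gives the required path in $Q$. ∎
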